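\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theononumber}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\s}{\sigma}
\newcommand{\sk}{[\sigma]_k}
\newcommand{\hs}{{}^{\sigma}\!}
\newcommand{\tw}[1]{{}^{\sigma^{#1}}\!}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
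\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}

\title{A decomposition theorem for all affine difference algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L15, 12H10, 37B05}
\keywords{Difference algebraic group, Jordan--H\"older theorem, group shift}

\begin{document}

\begin{abstract}
Wibmer proved a Jordan--H\"older type theorem for \'etale difference algebraic groups. We remove the hypothesis ``\'etale'' and replace subnormal series by normal series. Over any difference field, every affine difference algebraic group is built from algebraic groups, one $\s$-infinitesimal group and one finite dimensional group of a kind that we call thin. We determine in which sense the pieces are unique, and we deduce a Jordan--H\"older theorem in which only finite factors are disregarded.
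\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a difference field, that is, a field with an endomorphism $\s$. An affine difference algebraic group over $k$ is a group of matrices defined by polynomial equations in the entries and their transforms under $\s$. Such a group $G$ has an underlying affine group scheme $G^\sharp$, usually not of finite type. The dimension of $G^\sharp$ is called the \emph{order} of $G$.

Two classes of these groups are easy to describe. An algebraic group $\G$ defines a difference algebraic group $\sk\G$, with underlying scheme $\G\times\hs\G\times\tw{2}\G\times\cdots$. Here the \emph{twist} $\tw{i}\G$ is the base change of $\G$ along $\s^i$. At the other extreme are the \emph{$\s$-infinitesimal} groups, in which some power of $\s$ sends every element to the identity.

The main theorem of Wibmer's article \cite{W3} concerns \'etale difference algebraic groups, those with $G^\sharp$ pro-\'etale. Such a group has a subnormal series $G\supseteq G_1\supseteq\cdots\supseteq G_n\supseteq1$ in which $G_1$ is the $\s$-identity component (so $G/G_1$ is finite), $G_n$ is $\s$-infinitesimal, and $G_i/G_{i+1}\simeq\sk\G_i$ for \'etale groups $\G_i$ all of whose twists are simple. The $\G_i$ are unique up to twists and permutation.

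We prove such a theorem for all affine difference algebraic groups. The top factor has to change: the group $\{g\in\Gm\mid\s(g)^2=g^3\}$ cannot be built from groups $\sk\G$ and groups of finite type (Example~\ref{ex:torus}). Recall that $G$ is \emph{absolutely $\s$-reduced} if $\s$ is injective on its coordinate ring after every extension of the base difference field. We call $G$ \emph{thin} if it is absolutely $\s$-reduced, has finite order, and all its difference algebraic subgroups of order zero are finite.

\begin{theononumber}[Theorem \ref{theo:main}]
Let $G$ be an affine difference algebraic group over an arbitrary difference field.
\begin{enumerate}
\item There is a series
$$G\supseteq G_1\supseteq G_2\supseteq\cdots\supseteq G_n\supseteq1$$
of difference algebraic subgroups, all normal in $G$, such that $G/G_1$ is thin, $G_n$ is $\s$-infinitesimal and $G_i/G_{i+1}\simeq\sk\G_i$ for algebraic groups $\G_1,\ldots,\G_{n-1}$.
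\item There is a subnormal series of this shape in which every $\G_i$ is $\s$-stably simple or $\s$-stably almost-simple.
\item Let $G\supseteq H_1\supseteq\cdots\supseteq H_m\supseteq1$ be a second subnormal series of this shape, with factors $\sk\cH_j$. Then $G_1$ and $H_1$ agree modulo a $\s$-infinitesimal normal subgroup of $G$. Suitable twists of the $\G_i$ and of the $\cH_j$ have subnormal series whose factors, taken together, agree up to twists and permutation.
\end{enumerate}
\end{theononumber}

Here ``$\s$-stably'' means that the property holds for all twists. For series as in (ii), part (iii) implies that the $\G_i$ of positive dimension are unique up to isogeny, twists and permutation. If $G$ has finite order, then all the $\G_i$ are unique up to twists and permutation. For \'etale $G$ we recover Wibmer's theorem. We also obtain the normal series in (i), and we identify the $\G_i$ as the composition factors of an explicit finite group (Corollary~\ref{cor:etale}).

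The top factor can be described further. In characteristic zero, an absolutely $\s$-reduced group of finite order is thin if and only if it has finitely many connected components, and it is then an extension of a group of finite type by a pro-torus (Theorem~\ref{theo:char0}). In characteristic $p$ a thin group can have a subquotient $\sk\K$ with $\K\neq1$. This happens only for \'etale $p$-groups $\K$ (Proposition~\ref{prop:subq} and Example~\ref{ex:charp}).

Decomposing the top and bottom factors gives our second main result. Call a group of finite order \emph{quasi-simple} if it is infinite and its proper normal difference algebraic subgroups are finite.

\begin{theononumber}[Theorem \ref{theo:JH}]
Every affine difference algebraic group $G$ has a subnormal series in which each infinite factor is
\begin{itemize}
\item $\sk\cS$ with $\cS$ a $\s$-stably almost-simple algebraic group, or
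\item $\sk\cS$ with $\cS$ a $\s$-stably simple finite group scheme, or
\item a quasi-simple Zariski dense subgroup of an almost-simple algebraic group.
\end{itemize}
The groups $\cS$ of the first kind are unique up to isogeny, twists and permutation. Up to finite kernels, a quasi-simple group appears equally often in all such series, unless it occurs inside a factor of the first kind. In particular, if $G$ has finite order, all infinite factors are unique up to finite kernels and permutation.
\end{theononumber}

If $k$ is algebraically closed of characteristic zero, the factors of the third kind that are not of finite type are of the form $\{g\in\Gm\mid g^{a_0}\s(g)^{a_1}\cdots\s^d(g)^{a_d}=1\}$ with $\sum a_ix^i$ irreducible. We do not classify the remaining factors of the third kind up to isomorphism.

\medskip

Outside the \'etale case, the earlier Jordan--H\"older theorems are coarser. Wibmer \cite{W2} decomposes strongly connected groups and identifies the factors with almost-simple algebraic groups, in both cases modulo groups of finite order. McGrath \cite{McG} treats several commuting endomorphisms. She decomposes strongly connected, perfectly $\s$-reduced groups modulo groups of smaller difference type. Neither result sees a factor $\sk\K$ with $\K$ finite inside a group of positive order. In characteristic zero, Bachmayr and Wibmer \cite{BW} use decompositions to reduce a problem on torsors to special groups, and the one-relator subgroups of $\Gm$ already appear among these.

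The idea behind our existence proof comes from dynamics. Kitchens \cite{Ki} shrinks the alphabet of a group shift by means of the followers and predecessors of the identity, and their intersection gives a normal full shift. Miles and Thomas \cite{MT} and Kitchens and Schmidt \cite{KS} have related decompositions for automorphisms of compact groups, in which solenoids appear. Jordan--H\"older theorems for profinite groups are due to Willis \cite{Wi} and Wibmer \cite{W4}. We adapt Kitchens' reduction to one-sided, twisted shifts over group schemes that may be non-reduced and of positive dimension. Uniqueness rests on an additive invariant made from the $\s$-Frobenius kernels, which were introduced in \cite{W3}.

\medskip

The article is organized as follows. Section~\ref{sec:prelim} collects the results we use. Section~\ref{sec:corr} contains the reduction step and a criterion for thinness. The additive invariant is constructed in Section~\ref{sec:class}. In Section~\ref{sec:decomp} we prove the main results and show by examples that their restrictions are necessary.

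\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $k$ is an arbitrary $\s$-field. An \emph{algebraic group} is an affine group scheme of finite type over $k$, its subgroups are closed subgroup schemes, and $|\G|=\dim_kk[\G]$. A \emph{quotient map} is a morphism that is injective on coordinate rings. For $r\geq0$, base change along $\s^r\colon k\to k$ is written $\tw{r}(-)$ and called twisting.

\subsection{Difference algebraic groups}

A \emph{$\s$-algebraic group} $G$ is a functor from $k$-$\s$-algebras to groups that is represented by a finitely $\s$-generated $k$-$\s$-Hopf algebra $k\{G\}$. We put $G^\sharp=\operatorname{Spec}k\{G\}$, and we call $G$ \emph{finite} or \emph{of finite type} if $G^\sharp$ is. Subgroups of $G$ are always $\s$-closed subgroups. Extending the terminology of \cite{W3}, we call $G$ \emph{benign} if $G\simeq\sk\G$ for some algebraic group $\G$. The functor $\sk$ is exact and commutes with twists. We use the following facts.

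\begin{itemize}
\item[(F1)] Kernels, images, intersections, products with a normal subgroup, and quotients exist and are formed on the underlying group schemes. The isomorphism theorems hold, and any two subnormal series have equivalent refinements. Morphisms $G\to\sk\G$ correspond to morphisms $G^\sharp\to\G$. See \cite[Sections 1--5 and Theorem 7.5]{W2}.

\item[(F2)] Every $G$ is a subgroup of some $\sk\M$ and is defined in it by finitely many difference equations. Descending chains of subgroups of $G$ are stationary \cite[Prop.~2.16, Theorem~4.1, Cor.~4.2]{W1}. We write $G[i]$ for the image of $G^\sharp$ in $\M\times\cdots\times\tw{i}\M$. If $G[0]=\M$, then $G$ is \emph{Zariski dense} in $\M$.

\item[(F3)] The \emph{order} $\ord(G)$ is the supremum of the dimensions of the algebraic quotients of $G^\sharp$. The \emph{limit degree} $\ld(G)$ is the eventual value of $|\ker(G[i]\to G[i-1])|$. The order is finite if and only if the limit degree is finite, and $\ld(G)=1$ if and only if $G$ is of finite type. In exact sequences $\ord$ is additive and $\ld$ is multiplicative. See \cite[Section 2.3]{W3}.

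\item[(F4)] The identity component $G^o$ of $G^\sharp$ is a characteristic subgroup of $G$, and $\pi_0(G)=G/G^o$ is $\s$-\'etale, so of order zero \cite[Section 6]{W2}.

\item[(F5)] The \emph{$\s$-Frobenius morphism} $F^r\colon G\to\tw{r}G$, $g\mapsto\s^r(g)$, is natural in $G$ and commutes with extension of scalars. Its kernel is denoted by $G_{(r)}$. The group $G$ is $\s$-infinitesimal if and only if $G=G_{(r)}$ for some $r$, and it is then of finite type. It is absolutely $\s$-reduced if and only if $F=F^1$ is a quotient map. See \cite[Sections 6.1 and 6.2]{W3}.
\end{itemize}

We regard the $\s$-infinitesimal groups $G_{(r)}$ as algebraic groups when convenient. By (F5), quotients and extensions of absolutely $\s$-reduced groups are absolutely $\s$-reduced. On $(\sk\G)^\sharp$ the morphism $F$ is the shift. So $\sk\G$ is absolutely $\s$-reduced and $(\sk\G)_{(s)}=\G\times\cdots\times\tw{s-1}\G$. Its order is zero if $\G$ is finite and infinite otherwise.

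We put $G^{(r)}=F^r(G)\leq\tw{r}G$. Then
$$G^{(r)}\simeq G/G_{(r)},\qquad (G^{(r)})_{(1)}\simeq G_{(r+1)}/G_{(r)},\qquad G^{(r+s)}=F^s(G^{(r)})\subseteq\tw{s}(G^{(r)}).$$

\begin{lemma}\label{lem:image}
For all large $r$ the group $G^{(r)}$ is absolutely $\s$-reduced. Equivalently, $G^{(r+s)}=\tw{s}(G^{(r)})$ for all $s\geq0$.
\end{lemma}
\begin{proof}
The equality can be tested after extending scalars to the inversive closure of $k$. So we may assume that $\s$ is bijective on $k$. Then $G^{(r)}=\tw{r}H_r$ for subgroups $H_0\supseteq H_1\supseteq\cdots$ of $G$, and this chain is stationary by (F2).
\end{proof}

\begin{lemma}\label{lem:lift}
Let $N$ be a normal subgroup of $G$, and suppose that $N^{(r)}$ is absolutely $\s$-reduced. Then the image of $G_{(r+s)}$ in $G/N$ contains $(G/N)_{(s)}$ for every $s$. In particular, if $N$ is absolutely $\s$-reduced, then
$$1\to N_{(1)}\to G_{(1)}\to(G/N)_{(1)}\to1$$
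is exact.
\end{lemma}
\begin{proof}
Let $W$ be the preimage of $(G/N)_{(s)}$ in $G$. Then $F^s(W)\subseteq\tw{s}N$, so $F^{r+s}(W)\subseteq\tw{s}(N^{(r)})=F^{r+s}(N)$. Hence $W\subseteq NG_{(r+s)}$.
\end{proof}

\begin{lemma}\label{lem:benignquot}
Let $Y$ be a quotient of a benign group. If $Y$ has finite order, then it has order zero. If $Y$ is finite, then it is trivial.
\end{lemma}
\begin{proof}
Let $Y$ be a quotient of $\sk\G$ and let $\X$ be an algebraic quotient of $Y^\sharp$. The resulting quotient map $\pi\colon\prod_i\tw{i}\G\to\X$ depends only on the first $m$ coordinates, for some $m\geq1$. The quotient maps $\tw{jm}\pi\circ F^{jm}$, $j\geq0$, factor through $Y^\sharp$ and depend on disjoint blocks of coordinates. So $\X\times\tw{m}\X\times\cdots\times\tw{jm}\X$ is a quotient of $Y^\sharp$ for every $j$. This forces $\dim\X=0$ in the first case and $\X=1$ in the second.
\end{proof}

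\subsection{Algebraic groups}

The isomorphism theorems and Schreier's refinement theorem hold for algebraic groups \cite[Chapters 5 and 6]{Mi}. For normal subgroups $\N_1,\N_2$ of $\X$ they give Goursat's isomorphism
\begin{equation}\label{eq:goursat}
\X/(\N_1\cap\N_2)\simeq\X/\N_1\times_{\X/\N_1\N_2}\X/\N_2.
\end{equation}
Every algebraic group has an infinitesimal normal subgroup with smooth quotient \cite[Prop.~2.9.2]{Br}.

A non-trivial algebraic group is \emph{simple} if it is finite and has no proper non-trivial normal subgroup. It is \emph{almost-simple} if it is smooth and connected and its proper normal subgroups are finite. It is \emph{$\s$-stably} (almost-)simple if all its twists are (almost-)simple. Two algebraic groups are \emph{$\s$-stably equivalent} if a twist of one is isomorphic to a twist of the other. They are \emph{$\s$-stably isogenous} if this holds after dividing the twists by finite normal subgroups.

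\begin{lemma}\label{lem:algseries}
Every sufficiently high twist of an algebraic group $\G$ has a subnormal series whose factors are $\s$-stably simple or $\s$-stably almost-simple.
\end{lemma}
\begin{proof}
Among the subnormal series of all twists of $\G$, choose one with the largest number of factors of positive dimension. Inserting identity components and infinitesimal subgroups, we may assume that these factors are smooth and connected. They are then $\s$-stably almost-simple: a proper normal subgroup of positive dimension in a twist of one of them would increase their number.

Now twist the series further and refine its finite factors so that the number of non-trivial finite factors is as large as possible. This number is bounded in terms of the orders of these factors. The finite factors are then $\s$-stably simple. The conclusion passes to all higher twists.
\end{proof}

\section{Correspondences and thin groups}\label{sec:corr}

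In this section we present an absolutely $\s$-reduced group by a single equation between two morphisms of algebraic groups. Simplifying this equation splits off benign normal subgroups until a thin group remains.

\subsection{Correspondences}

\begin{defi}
A \emph{correspondence} on an algebraic group $\cL$ is a pair of quotient maps $\alpha\colon\cL\to\cL'$ and $\beta\colon\hs\cL\to\cL'$ of algebraic groups. It defines the subgroup
$$E(\alpha,\beta)=\{g\in\sk\cL\mid\alpha(g)=\beta(\s(g))\}.$$
\end{defi}

The points of $E(\alpha,\beta)^\sharp$ are the sequences $(g_0,g_1,\ldots)$ in $\prod_i\tw{i}\cL$ with $\tw{i}\alpha(g_i)=\tw{i}\beta(g_{i+1})$ for all $i$. The morphism $F$ deletes $g_0$.

\begin{lemma}\label{lem:corr}
The group $E=E(\alpha,\beta)$ is absolutely $\s$-reduced and Zariski dense in $\cL$, with $E_{(1)}\simeq\ker\alpha$ and $\ld(E)=|\ker\beta|$. Conversely, every absolutely $\s$-reduced group is isomorphic to some $E(\alpha,\beta)$.
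\end{lemma}
\begin{proof}
The morphism $F\colon E^\sharp\to\hs E^\sharp$ is the base change of $\alpha$ along $(g_1,g_2,\ldots)\mapsto\beta(g_1)$. So it is a quotient map with kernel $\ker\alpha$.

Let $\X_i$ be the group of sequences $(g_0,\ldots,g_i)$ satisfying the first $i$ equations. The projection $\X_i\to\X_{i-1}$ is a base change of $\tw{i-1}\beta$, so it is a quotient map with kernel $\tw{i-1}(\ker\beta)$. Hence $E[i]=\X_i$. This gives the density and the limit degree.

Now let $G\leq\sk\M$ be absolutely $\s$-reduced. By (F2) there is an $m$ such that $G$ is defined by the condition $(g,\ldots,\s^{m+1}(g))\in G[m+1]$. Put $\cL=G[m]$, and embed $\E=G[m+1]$ in $\cL\times\hs\cL$ by
$$(g_0,\ldots,g_{m+1})\mapsto((g_0,\ldots,g_m),(g_1,\ldots,g_{m+1})).$$
Then $g\mapsto(g,\ldots,\s^m(g))$ identifies $G$ with $\{x\in\sk\cL\mid(x,\s(x))\in\E\}$. The projection $\E\to\cL$ is a quotient map. So is $\E\to\hs\cL$, because $F\colon G\to\hs G$ is one. By \eqref{eq:goursat}, $\E$ is the fibre product of two quotient maps $\alpha\colon\cL\to\cL'$ and $\beta\colon\hs\cL\to\cL'$.
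\end{proof}

\begin{cor}\label{cor:finite}
\mbox{}
\begin{enumerate}
\item An absolutely $\s$-reduced group $G$ has finite order if and only if $G_{(1)}$ is finite. If $G$ has order zero, then $\ld(G)=|G_{(1)}|$.
\item A $\s$-algebraic group $G$ of order zero is finite if the chain $G_{(1)}\subseteq G_{(2)}\subseteq\cdots$ is stationary.
\end{enumerate}
\end{cor}
\begin{proof}
For a correspondence we have $\dim\ker\alpha=\dim\ker\beta$, and $|\ker\alpha|=|\ker\beta|$ if $\cL$ is finite. This gives (i). In (ii), for large $r$ the group $G^{(r)}$ is absolutely $\s$-reduced with $(G^{(r)})_{(1)}=1$. So $\ld(G^{(r)})=1$ by (i). As $G_{(r)}$ is of finite type, $G$ is of finite type and of order zero, hence finite.
\end{proof}

\subsection{The reduction step}

Let $(\alpha,\beta)$ be a correspondence on $\cL$. Put
$$\cP=\ker\alpha,\qquad\Q=\ker\beta,\qquad\K=\hs\cP\cap\Q,\qquad\cL''=\hs\cL/(\hs\cP\,\Q).$$
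The projection $\hs\cL\to\cL''$ factors both as $\alpha'\circ\beta$ and as $\beta'\circ\hs\alpha$. This defines a correspondence $\alpha'\colon\cL'\to\cL''$, $\beta'\colon\hs\cL'\to\cL''$ on $\cL'$, and
\begin{equation}\label{eq:Q}
\ker\beta'\simeq\hs\cP\,\Q/\hs\cP\simeq\Q/\K.
\end{equation}
The next proposition is our version of the reduction in \cite{Ki}.

\begin{prop}\label{prop:reduction}
There is an exact sequence
$$1\to\sk\K\to\hs E(\alpha,\beta)\xrightarrow{\ g\mapsto\beta(g)\ }E(\alpha',\beta')\to1.$$
\end{prop}
\begin{proof}
Put $\E=\cL'\times_{\cL''}\hs\cL'$. By \eqref{eq:goursat}, the morphism $\gamma=(\beta,\hs\alpha)\colon\hs\cL\to\E$ is a quotient map with kernel $\K$. So $\sk\gamma$ is a quotient map with kernel $\sk\K$.

The first projection identifies $D=\{(h,h')\in\sk\E\mid h'=\s(h)\}$ with $E(\alpha',\beta')$. The preimage of $D$ under $\sk\gamma$ is defined by
$$\hs\alpha(g)=\s(\beta(g))=\hs\beta(\s(g)).$$
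It is therefore $E(\hs\alpha,\hs\beta)=\hs E(\alpha,\beta)$. Restricting $\sk\gamma$ to this preimage gives the sequence.
\end{proof}

Iterating the construction, we obtain correspondences $(\alpha_j,\beta_j)$ on groups $\cL_j$, starting with $(\alpha_0,\beta_0)=(\alpha,\beta)$. We write $\Q_j$ and $\K_j$ for the associated subgroups of $\hs\cL_j$, and $E_j=E(\alpha_j,\beta_j)$. Thus we have exact sequences
\begin{equation}\label{eq:step}
1\to\sk\K_j\to\hs E_j\to E_{j+1}\to1\qquad(j\geq0).
\end{equation}

\begin{lemma}\label{lem:stop}
We have $\K_j=1$ for all large $j$.
\end{lemma}
\begin{proof}
Since $\dim\cL_{j+1}=\dim\cL_j-\dim\Q_j$, the group $\Q_j$ is finite for all large $j$. For these $j$, \eqref{eq:Q} gives $|\Q_{j+1}|=|\Q_j|/|\K_j|$. So only finitely many $\K_j$ are non-trivial.
\end{proof}

\subsection{Thin groups}

\begin{defi}
A $\s$-algebraic group is \emph{thin} if it is absolutely $\s$-reduced, has finite order, and all its subgroups of order zero are finite.
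\end{defi}

Let $S$ be thin. By Corollary~\ref{cor:finite}, all $S_{(t)}$ are finite. A quotient of $S$ by a finite normal subgroup is thin, because subgroups of order zero have preimages of order zero. In particular $\hs S\simeq S/S_{(1)}$ is thin.

\begin{prop}\label{prop:thin}
For $S=E(\alpha,\beta)$ the following are equivalent.
\begin{enumerate}
\item $S$ is thin.
\item $\K_j=1$ for all $j\geq0$.
\item The projection $S^\sharp\to\cL$ has trivial kernel on $S_{(t)}$ for every $t$.
\end{enumerate}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). The group $\sk\K_0$ is a subgroup of the thin group $\hs S$. So it has finite order, hence order zero, hence it is finite. Thus $\K_0=1$. Then $E_1\simeq\hs S$ is thin, and we continue by induction.

(ii)$\Rightarrow$(iii). We show by induction on $t$, for all $j$ simultaneously, that a point $g=(g_0,g_1,\ldots)$ of $(E_j)_{(t)}^\sharp$ with $g_0=1$ is trivial. This is clear for $t\leq1$. For $t\geq2$, let $h$ be the image of $F(g)$ under $\hs E_j\to E_{j+1}$. Then $h$ lies in $(E_{j+1})_{(t-1)}^\sharp$, and $h_0=\beta_j(g_1)=\alpha_j(g_0)=1$. So $h=1$. As $\K_j=1$, we get $F(g)=1$, and therefore $g=1$.

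(iii)$\Rightarrow$(i). We have $t\dim S_{(1)}=\dim S_{(t)}\leq\dim\cL$ for all $t$. So $S_{(1)}$ is finite and $S$ has finite order. Let $H\leq S$ have order zero. The image of $H^\sharp$ in $\cL$ is finite, and all $H_{(t)}$ embed in it. So the $H_{(t)}$ are stationary, and $H$ is finite by Corollary~\ref{cor:finite}.
\end{proof}

\section{The Frobenius class}\label{sec:class}

We now attach to every $\s$-algebraic group an invariant that is additive in exact sequences. It takes values in a monoid rather than a group, because cancellation would lose information: the sequence $1\to\mu_2\to\Gm\to\Gm\to1$ would make $\mu_2$ trivial.

A \emph{family} is a finite list of algebraic groups. Two families \emph{match} if there is a bijection between their non-trivial members under which corresponding members are $\s$-stably equivalent. A \emph{refinement} of a family is obtained by replacing each member with the factors of a subnormal series of one of its twists. Two families are \emph{equivalent} if they have matching refinements.

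\begin{lemma}
This is an equivalence relation.
\end{lemma}
\begin{proof}
Only transitivity needs proof. We make three observations.

(a) If two families match, every refinement of one matches a refinement of the other. Indeed, a subnormal series can be twisted and then transported along an isomorphism.

(b) A refinement of a refinement matches a refinement. Indeed, after passing to a high enough twist, series of the factors can be inserted into the original series.

(c) Any two refinements of a family have matching refinements. This is Schreier's theorem, applied in a common twist of each member.

Now let $A',B'$ be matching refinements of $A,B$, and let $B'',C'$ be matching refinements of $B,C$. By (c) and (a), $A'$ and $C'$ have matching refinements. By (b), so do $A$ and $C$.
\end{proof}

The equivalence classes form a commutative monoid under concatenation, which we write additively. The class $[\G]$ of a single group satisfies $[\hs\G]=[\G]$ and $[\G]=[\N]+[\G/\N]$ for $\N$ normal. It is zero only for $\G=1$.

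\begin{lemma}\label{lem:match}
Consider two equivalent families whose members are finite or $\s$-stably almost-simple.
\begin{enumerate}
\item Their members of positive dimension agree up to permutation and $\s$-stable isogeny.
\item Assume that their finite members are $\s$-stably simple. Let $\cS$ be a $\s$-stably simple group that is not $\s$-stably equivalent to a subquotient of a finite normal subgroup of a twist of a member of positive dimension. Then both families have the same number of members $\s$-stably equivalent to $\cS$. The condition on $\cS$ always holds if $\cS$ is \'etale and non-commutative.
\end{enumerate}
\end{lemma}
\begin{proof}
In a refinement, a $\s$-stably simple member is replaced by one of its twists. A member of positive dimension is replaced by the quotient of a twist by a finite normal subgroup $\N$, together with subquotients of $\N$. Comparing matching refinements gives (i) and the count in (ii). Finally, $\N(\bar k)$ is a finite normal subgroup of a connected group, so it is central. Hence all \'etale subquotients of $\N$ are commutative.
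\end{proof}

\begin{defi}
The \emph{Frobenius class} of a $\s$-algebraic group $G$ is
$$\kappa(G)=[G_{(r+1)}/G_{(r)}]=[(G^{(r)})_{(1)}]\qquad\text{for $r$ large.}$$
\end{defi}

This is well defined by Lemma~\ref{lem:image}, and $\kappa(G)=\kappa(G^{(r)})$ for all $r$. If $G$ is absolutely $\s$-reduced, then $\kappa(G)=[G_{(1)}]$. In particular $\kappa(\sk\G)=[\G]$. Finite groups and $\s$-infinitesimal groups have class zero. If $G$ has finite order, then $\kappa(G)$ is the class of a finite group, by Corollary~\ref{cor:finite}.

\begin{prop}\label{prop:additive}
For every normal subgroup $N$ of $G$ we have $\kappa(G)=\kappa(N)+\kappa(G/N)$.
\end{prop}
\begin{proof}
First assume that $N\subseteq G_{(1)}$. Let $B_r=(F^r)^{-1}(\tw{r}N)$ be the preimage of $(G/N)_{(r)}$. Then
$$G_{(r)}\subseteq B_r\subseteq G_{(r+1)}\subseteq B_{r+1},\qquad B_r/G_{(r)}\simeq G^{(r)}\cap\tw{r}N.$$
For large $r$, Lemma~\ref{lem:image} thus gives $B_{r+1}/G_{(r+1)}\simeq\hs(B_r/G_{(r)})$. Therefore
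\begin{align*}
\kappa(G/N)=[B_{r+1}/B_r]&=[G_{(r+1)}/B_r]+[B_{r+1}/G_{(r+1)}]\\
&=[G_{(r+1)}/B_r]+[B_r/G_{(r)}]=\kappa(G).
\end{align*}

Next let $N$ be $\s$-infinitesimal. The groups $N_{(i)}=N\cap G_{(i)}$ are normal in $G$, and $F$ is trivial on $N_{(i+1)}/N_{(i)}$. Applying the first case repeatedly gives $\kappa(G/N)=\kappa(G)$.

In general, choose $r$ such that $G^{(r)}$ and $N^{(r)}$ are absolutely $\s$-reduced. Then so is $G^{(r)}/N^{(r)}\simeq G/NG_{(r)}$, and Lemma~\ref{lem:lift} gives
$$\kappa(G)=\kappa(N)+\kappa(G/NG_{(r)}).$$
The last group is a quotient of $G/N$ by a $\s$-infinitesimal subgroup, so its class is $\kappa(G/N)$.
\end{proof}

\section{Decomposing affine difference algebraic groups}\label{sec:decomp}

\subsection{The decomposition theorem}

\begin{defi}
A \emph{decomposition series} of $G$ is a subnormal series
$$G\supseteq G_1\supseteq\cdots\supseteq G_n\supseteq1\qquad(n\geq1)$$
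such that $G/G_1$ is thin, $G_n$ is $\s$-infinitesimal, and $G_i/G_{i+1}\simeq\sk\G_i$ with $\G_i$ a non-trivial algebraic group for $i=1,\ldots,n-1$.
\end{defi}

\begin{lemma}\label{lem:nomaps}
For such a series, every morphism $\phi\colon G_1\to S$ to a thin group satisfies $\phi(G_1)=\phi(G_n)$.
\end{lemma}
\begin{proof}
The group $\phi(G_n)$ lies in some $S_{(t)}$, so it is finite. Suppose that $\phi(G_{i+1})=\phi(G_n)$. Then $\phi(G_i)/\phi(G_{i+1})$ is a quotient of $\sk\G_i$ of finite order. By Lemma~\ref{lem:benignquot} it has order zero. So $\phi(G_i)$ has order zero, and it is finite because $S$ is thin. By the same lemma, $\phi(G_i)/\phi(G_{i+1})$ is trivial.
\end{proof}

\begin{theo}\label{theo:main}
Let $G$ be a $\s$-algebraic group over an arbitrary $\s$-field $k$.
\begin{enumerate}
\item For every sufficiently large $r$ there is a decomposition series with $G_n=G_{(r)}$ all of whose terms are normal in $G$.
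\item For every sufficiently large $r$ there is a decomposition series with $G_n=G_{(r)}$ in which each $\G_i$ is $\s$-stably simple or $\s$-stably almost-simple.
\item Let $(G_i)_{1\leq i\leq n}$ and $(H_j)_{1\leq j\leq m}$ be any two decomposition series, with benign factors $\sk\G_i$ and $\sk\cH_j$. Then $G_1G_{(r)}=H_1G_{(r)}$ for all large $r$, and the families $(\G_i)$ and $(\cH_j)$ are equivalent.

If all $\G_i$ and $\cH_j$ are as in \textup{(ii)}, the conclusions of Lemma~\ref{lem:match} hold. If moreover $G$ has finite order, then $m=n$ and there is a permutation $\tau$ such that $\G_i$ and $\cH_{\tau(i)}$ are $\s$-stably equivalent.
\item In a decomposition series with $G_n=G_{(r)}$, the group $G_1$ depends only on $r$. The $\G_i$ are the factors of a subnormal series of the algebraic group $(G_1\cap G_{(r+1)})/G_{(r)}$.
\end{enumerate}
If $\s$ is bijective on $k$ and $G$ is absolutely $\s$-reduced, then \textup{(i)} and \textup{(ii)} hold with $r=0$.
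\end{theo}
\begin{proof}
(i) By Lemmas~\ref{lem:image} and \ref{lem:corr}, there is an $r_0$ with $G^{(r_0)}\simeq E_0=E(\alpha,\beta)$ for some correspondence. By Lemma~\ref{lem:stop}, there is an $s$ with $\K_j=1$ for $j\geq s$. Let $t\geq s$ and $r=r_0+t$. Twisting the sequences \eqref{eq:step} gives a chain of quotient maps
$$G\to G^{(r)}\simeq\tw{t}E_0\to\tw{t-1}E_1\to\cdots\to E_t.$$
The first has kernel $G_{(r)}$. The others have kernels $\sk(\tw{t-1-j}\K_j)$ for $j=0,\ldots,t-1$. The group $E_t$ is thin by Proposition~\ref{prop:thin}. The kernels of the maps from $G$ to the terms of this chain are normal in $G$. After removing repetitions, they form the required series.

(ii) Only the finitely many $\K_j$ with $j<s$ contribute to this series. For large $t$, Lemma~\ref{lem:algseries} applies to all the groups $\tw{t-1-j}\K_j$ with $j<s$. Since $\sk$ is exact, we can refine the series accordingly.

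If $\s$ is bijective on $k$, then twisting is an auto-equivalence that preserves all the notions involved. If also $G$ is absolutely $\s$-reduced, then $G/G_{(r)}\simeq\tw{r}G$. Untwisting the series induced on $G/G_{(r)}$ proves the last sentence of the theorem.

(iii) Lemma~\ref{lem:nomaps}, applied to $G_1\to G/H_1$ and to $H_1\to G/G_1$, gives
\begin{equation}\label{eq:incl}
G_1\subseteq H_1G_n,\qquad H_1\subseteq G_1H_m.
\end{equation}
For large $r$, the group $G_{(r)}$ contains $G_n$ and $H_m$. So $G_1G_{(r)}=H_1G_{(r)}$. Applying $F^r$ gives $G_1^{(r)}=H_1^{(r)}$. By Proposition~\ref{prop:additive},
$$\sum_i[\G_i]=\kappa(G_1)=\kappa(H_1)=\sum_j[\cH_j].$$
The remaining claims follow from Lemma~\ref{lem:match}, since all $\G_i$ and $\cH_j$ are finite when $G$ has finite order.

(iv) If $G_n=H_m$, then \eqref{eq:incl} gives $G_1=H_1$. The groups $\bar G_i=G_i/G_{(r)}$ are iterated extensions of benign groups, so they are absolutely $\s$-reduced. By Lemma~\ref{lem:lift}, the groups $(\bar G_i)_{(1)}$ form a subnormal series with factors $(\sk\G_i)_{(1)}=\G_i$. Its first term is $(G_1\cap G_{(r+1)})/G_{(r)}$.
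\end{proof}

\begin{cor}\label{cor:etale}
Let $G$ have order zero. For large $r$, the $\G_i$ in Theorem~\ref{theo:main}\,\textup{(ii)} are the composition factors of the finite group scheme $G_{(r+1)}/G_{(r)}$.

If $G$ is $\s$-\'etale, then $G_1$ is the $\s$-identity component in every decomposition series. In this case the normal series in Theorem~\ref{theo:main}\,\textup{(i)} can be chosen so that each $\G_i(\bar k)$ is a direct power of a finite simple group.
\end{cor}
\begin{proof}
The thin group $G/G_1$ has order zero, so it is finite. By Corollary~\ref{cor:finite} we have $(G/G_1)_{(1)}=1$. Thus $G_{(r+1)}\subseteq G_1$, and part (iv) gives the first claim.

If $G$ is $\s$-\'etale, then $G/G_1$ is strongly $\s$-\'etale in the sense of \cite{W3}. Benign groups, $\s$-infinitesimal groups and their extensions are $\s$-connected. A $\s$-connected normal subgroup with strongly $\s$-\'etale quotient is the $\s$-identity component. These facts are in \cite[Sections 3.3 and 6.1]{W3}, and they give the second claim.

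Finally, the groups $\cL_j$ are \'etale. A maximal chain of characteristic subgroups of $\K_j(\bar k)$ is Galois stable, and its factors are direct powers of simple groups. Its terms define subgroups $\K'$ that are normal in $\hs\cL_j$. So each $\sk\K'$ is normal in $\hs E_j$, and we may insert these groups in \eqref{eq:step}.
\end{proof}

Conversely, strongly $\s$-\'etale groups are thin. So for $\s$-\'etale $G$, parts (ii) and (iii) of Theorem~\ref{theo:main} contain the main theorem of \cite{W3}.

\subsection{The top factor}

Let $p\geq0$ be the characteristic of $k$. A thin group has no non-trivial benign subgroup. We now examine its benign subquotients.

\begin{prop}\label{prop:subq}
Suppose that $\sk\K$ is a subquotient of a thin group $S$. If $p=0$, then $\K=1$. If $p>0$, then $\K$ is \'etale and $|\K|$ is a power of $p$.
\end{prop}
\begin{proof}
The group $\K$ is finite because $S$ has finite order. By Lemma~\ref{lem:corr} and Proposition~\ref{prop:thin}, there is a $d$ such that all the finite groups $S_{(t)}$ embed in $\GL_d$. Write $\sk\K\simeq H/N$ with $H\leq S$. By Lemmas~\ref{lem:image} and \ref{lem:lift}, for every $s$ the group
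$$\mathcal Y_s=(H/N)_{(s)}=\K\times\cdots\times\tw{s-1}\K$$
is a quotient of a subgroup of some $H_{(t)}$. So it is a quotient of a finite subgroup $\X_s$ of $\GL_d$.

Let $p>0$. For a finite group $\X$, the kernel of the relative Frobenius morphism $\X\to\X^{(p)}$ has order $p^{\dim\Lie\X}$. This number is therefore also the index of the image in $\X^{(p)}$, and that index cannot increase on passing to a quotient of $\X$. Hence
$$s\dim\Lie\K=\dim\Lie\mathcal Y_s\leq\dim\Lie\X_s\leq d^2$$
for all $s$. So $\K$ is \'etale. For $p=0$ this is automatic.

Suppose that a prime $\ell\neq p$ divides $|\K|$. Then $\mathcal Y_s(\bar k)$ contains $(\Z/\ell)^s$, which is thus a quotient of a finite $\ell$-subgroup of $\GL_d(\bar k)$. Such a subgroup is conjugate to a group of monomial matrices. Its diagonal part has index at most $d!$ and is generated by $d$ elements. So $s\leq d+\log_2(d!)$, which is false for large $s$.
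\end{proof}

A \emph{$\s$-torus} is a $\s$-algebraic group whose underlying group scheme is a projective limit of tori.

\begin{theo}\label{theo:char0}
Let $k$ have characteristic zero, and let $S$ be absolutely $\s$-reduced of finite order. The following are equivalent.
\begin{enumerate}
\item $S$ is thin.
\item $S$ has a normal $\s$-torus $T$ such that $S/T$ is of finite type.
\item $\pi_0(S)$ is finite.
\end{enumerate}
\end{theo}
\begin{proof}
Write $S=E(\alpha,\beta)$. The group $\ker\beta$ is finite.

(i)$\Rightarrow$(ii). First, $\pi_0(H)$ is finite for every subgroup $H$ of $S$. Indeed, by Proposition~\ref{prop:subq} a decomposition series of $\pi_0(H)$ has no benign factors. Its other two factors have order zero, so they are finite.

Let $Z_i$ be the largest subgroup of multiplicative type in the centre of $S[i]^o$. It is normal in $S[i]$. Deleting the last or the first coordinate gives quotient maps $S[i]\to S[i-1]$ and $S[i]\to\hs S[i-1]$. These map identity components onto identity components. Hence they map $Z_i$ into $Z_{i-1}$ and into $\hs Z_{i-1}$. So $Z=\varprojlim Z_i$ is a normal $\s$-closed subgroup of $S$.

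The kernel of $S[i]^o\to S[0]$ is finite and normal in a connected group. In characteristic zero it is therefore central and of multiplicative type, so it lies in $Z_i$. Thus $Z$ contains the kernel of $(S^o)^\sharp\to S[0]$, and $S^o/Z$ is of finite type.

The group $T=Z^o$ is a $\s$-torus, and it is normal in $S$ by (F4). Since $\pi_0(S)$ and $\pi_0(Z)$ are finite, $S/T$ is of finite type.

(ii)$\Rightarrow$(iii). As $T$ is connected, $\pi_0(S)$ is a quotient of $S/T$.

(iii)$\Rightarrow$(i). Suppose that $S$ is not thin, and take the first $j$ with $\K_j\neq1$. By \eqref{eq:step}, the group $S'=\tw{j+1}S$ has a normal subgroup $\sk\K_j$. Here $e=|\K_j|$ is finite and greater than $1$.

For each $t$, the group $\mathcal Y=(\sk\K_j)_{(t)}$ has $e^t$ geometric points and exponent dividing $e$. It embeds as a normal subgroup in some algebraic quotient $\M$ of $(S')^\sharp$. Over $\bar k$, the group $\mathcal Y\cap\M^o$ consists of central semisimple elements of $\M^o$, so it lies in a maximal torus. Since $\dim\M\leq\ord(S)$, it has at most $e^{\ord(S)}$ points. Hence $e^t\leq|\pi_0(S)|\,e^{\ord(S)}$ for all $t$, a contradiction.
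\end{proof}

\subsection{Composition series}

\begin{defi}
A $\s$-algebraic group is \emph{quasi-simple} if it is infinite, has finite order, and all its proper normal subgroups are finite. Two quasi-simple groups are \emph{commensurable} if they have isomorphic quotients by finite normal subgroups.
\end{defi}

The quotient of a quasi-simple group by a finite normal subgroup is quasi-simple. Commensurability is an equivalence relation, since a product of two finite normal subgroups is finite. For $f=\sum a_ix^i\in\Z[x]$ we put
$$T_f=\Big\{g\in\sk\Gm\ \Big|\ \prod\s^i(g)^{a_i}=1\Big\}.$$
The character group of $(\sk\Gm)^\sharp$ is $\Z[x]$. The subgroups of $\sk\Gm$ correspond to the ideals of $\Z[x]$, and $T_f$ corresponds to $(f)$.

\begin{prop}\label{prop:quasi}
Every quasi-simple group $X$ has a finite normal subgroup $N$ such that
\begin{itemize}
\item[(a)] $X/N\simeq\sk\cS$ with $\cS$ $\s$-stably simple, or
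\item[(b)] $X/N$ is thin or $\s$-infinitesimal, and is Zariski dense in an almost-simple algebraic group $\cS$.
\end{itemize}
All the groups $\sk\cS$ in \textup{(a)} are quasi-simple. Two of them are commensurable if and only if the groups $\cS$ are $\s$-stably equivalent.

In case \textup{(b)}, suppose that $p=0$ and that $X$ is not of finite type. Then $\cS$ is a torus. If moreover $k$ is algebraically closed, then $X/N\simeq T_f$ with $f$ primitive and irreducible.
\end{prop}
\begin{proof}
Take a series $(X_i)$ as in Theorem~\ref{theo:main}\,(ii). Its benign factors have order zero.

If $X$ has order zero, then $X/X_1$ and $X_n$ are finite. So $X_1=X$ and $n\geq2$. The proper normal subgroup $N=X_2$ is finite, and we are in case (a).

Let $X$ have positive order. If $X$ is not $\s$-infinitesimal, then $X_n=X_{(r)}$ is finite. Then $X_1$ has order zero, so it is proper and hence finite. We may therefore assume that $X$ is thin or $\s$-infinitesimal. Both properties pass to quotients by finite normal subgroups.

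Let $\M$ be an algebraic quotient of $X^\sharp$ of positive dimension. The morphism $X\to\sk\pi_0(\M)$ has a kernel of positive order, so it is trivial. Thus $\M$ is connected. Among the smooth quotients of $\M$ of positive dimension, one of least dimension is almost-simple; call it $\cS$. The morphism $X\to\sk\cS$ has Zariski dense image, so its kernel $N$ is proper and hence finite. This is case (b).

Suppose in addition that $p=0$ and $\ld(X)>1$. Then $X$ is thin, and the $\s$-torus of Theorem~\ref{theo:char0} is infinite, so it equals $X$. Hence $\cS$ is a torus. If $k$ is algebraically closed, then $\cS=\Gm$, and $X/N$ corresponds to a non-zero ideal $I$ with $\Z[x]/I$ torsion free. By Gauss's lemma, $I=(f)$ with $f$ primitive. A non-constant proper factor of $f$ would define a proper subgroup of positive order. So $f$ is irreducible.

Finally, let $\cS$ be $\s$-stably simple and let $H$ be normal in $B=\sk\cS$. Then $\kappa(H)+\kappa(B/H)=[\cS]$. Every refinement of $\cS$ has exactly one non-trivial member, so one of the two summands is zero. By Corollary~\ref{cor:finite}\,(ii), $H$ or $B/H$ is finite. In the second case $H=B$ by Lemma~\ref{lem:benignquot}. So $B$ is quasi-simple.

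Commensurable groups have the same Frobenius class. So if $\sk\cS$ and $\sk\cS'$ are commensurable, then $\cS$ and $\cS'$ are $\s$-stably equivalent. The converse follows from $B/B_{(r)}\simeq\sk(\tw{r}\cS)$.
\end{proof}

We call $\sk\cS$ \emph{large} if $\cS$ is $\s$-stably almost-simple. A \emph{composition series} is a subnormal series each of whose factors is finite, quasi-simple or large. A quasi-simple group $X$ \emph{occurs in} a group $H$ if some subnormal series of $H$ has a quasi-simple factor commensurable with $X$.

\begin{theo}\label{theo:JH}
Let $G$ be a $\s$-algebraic group.
\begin{enumerate}
\item $G$ has a composition series whose quasi-simple factors are all of the form \textup{(a)} or \textup{(b)} of Proposition~\ref{prop:quasi}.
\item The groups $\cS$ in the large factors $\sk\cS$ of any two composition series agree up to permutation and $\s$-stable isogeny.
\item Let $X$ be quasi-simple. All composition series of $G$ have the same number of factors commensurable with $X$ if and only if $X$ does not occur in a large factor of any of them.
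\end{enumerate}
In particular, if $G$ has finite order, the infinite factors of a composition series are unique up to permutation and commensurability.
\end{theo}
\begin{proof}
(i) In a series as in Theorem~\ref{theo:main}\,(ii), every factor is large or has finite order. So we may assume that $G$ has finite order.

An infinite group has positive order or limit degree at least $2$. By (F3), a subnormal series of $G$ therefore has at most $\ord(G)+\log_2\ld(G)$ infinite factors. Choose a series with as many as possible. In each infinite factor $H$ choose, by (F2), a minimal infinite subnormal subgroup $X$. Then $X$ is quasi-simple. Insert a subnormal chain from $H$ down to $X$. By maximality, all new factors other than $X$ are finite. Finally, insert in each $X$ the subgroup $N$ of Proposition~\ref{prop:quasi}.

(ii) The class $\kappa(G)$ is the sum of the classes of the factors. A factor of finite order contributes the class of a finite group. So Lemma~\ref{lem:match}\,(i) applies.

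(iii) Assume that $X$ occurs in no large factor. Two composition series have equivalent refinements by (F1). When a series is refined, a finite factor gives only finite factors. A quasi-simple factor gives one factor commensurable with it, together with finite factors. A large factor gives no factor commensurable with $X$, by assumption. So refining does not change the number in question, and it is the same for both series.

Conversely, suppose that $X$ occurs in a large factor $L$ of some composition series. By (i), a subnormal series of $L$ exhibiting this can be refined to a composition series of $L$. Substituting it for $L$ gives a composition series of $G$ with more factors commensurable with $X$.
\end{proof}

We end with four examples showing that the restrictions in our statements are needed.

\begin{ex}\label{ex:torus}
Let $T=T_{2x-3}=E(\alpha,\beta)$ with $\alpha(g)=g^3$ and $\beta(g)=g^2$. It has order $1$ and limit degree $2$. Its character group is $\Z[x]/(2x-3)\simeq\Z[1/2]$, in which every non-zero ideal has finite index. So all proper subgroups of $T$ are finite, and $T$ is thin and quasi-simple.

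Every subnormal series of $T$ has a factor of order $1$ and limit degree $2$. Such a factor is neither benign nor of finite type. Thus the top factor in Theorem~\ref{theo:main} cannot be required to be of finite type.

Moreover, $T\supseteq T_{(r)}\supseteq1$ is a decomposition series for every $r$, and $|T_{(r)}|=3^r$. So $G_1$ is unique only modulo $\s$-infinitesimal groups.
\end{ex}

\begin{ex}
Let $\ell$ be a prime. The morphisms $g\mapsto g^\ell$ and $g\mapsto\s(g)^2g^{-3}$ are quotient maps $\sk\Gm\to\sk\Gm$, with kernels $\sk\mu_\ell$ and $T_{2x-3}$. So each of these kernels appears arbitrarily often in composition series of $\sk\Gm$. The exceptions in Lemma~\ref{lem:match}\,(ii) and Theorem~\ref{theo:JH}\,(iii) therefore do arise.
\end{ex}

\begin{ex}
Parts (i) and (ii) of Theorem~\ref{theo:main} cannot be achieved by one series. Let $G=\sk A_4$, with $A_4$ the constant alternating group. Every decomposition series of $G$ has $n\geq2$. Suppose that $N=G_{n-1}$ is normal in $G$ and that $\G_{n-1}$ is $\s$-stably simple. Then $\kappa(N)=[\G_{n-1}]$. So for large $r$, the group $(N^{(r)})_{(1)}$ is a simple normal subgroup of $(G^{(r)})_{(1)}=A_4$. But $A_4$ has no such subgroup.
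\end{ex}

\begin{ex}\label{ex:charp}
Let $k=\mathbb F_p(\lambda)$ with $\lambda$ transcendental and $\s=\mathrm{id}$. Consider
$$S=\{g\in\sk\Ga\mid(\s(g)-\lambda g)^p=\s(g)-\lambda g\}.$$
This is $E(\alpha,\beta)$ for $\alpha(g)=(\lambda g)^p-\lambda g$ and $\beta(g)=g^p-g$. The coordinates $g_0$ and $\varepsilon_i=g_{i+1}-\lambda g_i$ identify $S^\sharp$ with $\Ga\times\prod_{i\geq0}\Z/p$. So $g\mapsto\s(g)-\lambda g$ is a quotient map $S\to\sk(\Z/p)$.

The groups $S_{(t)}$ are \'etale, because $\ker\alpha$ is. A geometric point of $S_{(t)}$ with $g_0=0$ satisfies
$$0=g_t=\sum_{i<t}\varepsilon_i\lambda^{t-1-i},\qquad\varepsilon_i\in\mathbb F_p.$$
As $\lambda$ is transcendental, the point is trivial. By Proposition~\ref{prop:thin}, $S$ is thin, although $\pi_0(S)$ is infinite. Thus Theorem~\ref{theo:char0} fails in characteristic $p$, and the $p$-groups in Proposition~\ref{prop:subq} cannot be excluded.

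No other choice of series avoids this. By Theorem~\ref{theo:main}\,(iii), every decomposition series of $S$ has $S_1\subseteq S_{(r)}$ for some $r$. Its top factor therefore maps onto $S/S_{(r)}\simeq S$, and so onto $\sk(\Z/p)$.
\end{ex}

\end{document}
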